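\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}
\title{On mild solutions and the local pressure expansion:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Tsai proved that, among non-decaying solutions of the Navier-Stokes
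equations in $\R^3$, the mild ones are exactly those whose pressure has a
distributional local expansion. We give a short, elementary proof, valid in a larger
weighted class. Each property says that one linear functional vanishes on a space of
test fields, and the two spaces differ only by cut-offs. The solution is never
approximated, and no Hardy space, Littlewood-Paley or uniqueness theory is needed.
We also recover the equivalence of mild local Leray solutions and local energy
solutions. A supplementary $L^{q/2}$ bound on the pressure in the original statement
requires an additional hypothesis: we prove it under that hypothesis and give a
counterexample without it.
\end{abstract}

\section{Introduction}\label{sec.intro}

A viscous incompressible fluid with velocity $u$ and pressure $p$ is modeled by the
Navier-Stokes system
\begin{equation}\label{NS}
\pd_t u-\Delta u+\nb\cdot(u\otimes u)+\nb p=0,\qquad \nb\cdot u=0 .
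\end{equation}
We study distributional solutions on $Q=\R^3\times(0,T)$, $0<T<\infty$, starting from
a divergence free field $u_0$.

Leray's theory \cite{Leray} covers data of finite energy. Lemari\'e-Rieusset
\cite{LR} extended it to data which need not decay, using the uniformly local spaces
$L^q_\uloc$ and $L^q_\uloc(0,T)$. Their norms are
\[
\sup_{x_0\in\R^3}\|f\|_{L^q(B_1(x_0))}\qquad\text{and}\qquad
\sup_{x_0\in\R^3}\|f\|_{L^q(B_1(x_0)\times(0,T))}.
\]
We use his solutions in the form given in \cite{BT}.

\begin{definition}[Local Leray solutions]\label{def.leray}
Let $u_0\in L^2_\uloc$ be divergence free. A solution $(u,p)$ of \eqref{NS} is a
local Leray solution with data $u_0$ if:
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2_\uloc)$, $\nb u\in L^2_\uloc(0,T)$, and
$p\in L^{3/2}(B\times(0,T))$ for all balls $B$;
\item $u$ is weakly continuous from $[0,T)$ to $L^2_\loc$, and $u(t)\to u_0$
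strongly in $L^2_\loc$ as $t\to0^+$;
\item whenever $0\le\varphi\in C_c^\infty(Q)$,
\[
2\iint|\nb u|^2\varphi\le\iint|u|^2(\pd_t+\Delta)\varphi+(|u|^2+2p)\,u\cdot\nb\varphi .
\]
\end{enumerate}
\end{definition}

Estimates for such solutions require a formula for $p$. The classical one is
$p=R_iR_j(u_iu_j)$, where $R_j=(-\Delta)^{-1/2}\pd_j$. For a Schwartz function $\psi$,
\[
R_iR_j\psi=\Gamma*\pd_i\pd_j\psi,\qquad \Gamma(x)=\frac1{4\pi|x|},
\]
and off the support of $\psi$ this equals $K_{ij}*\psi$, with the even kernel
\[
K_{ij}(x)=\pd_i\pd_j\Gamma(x)=\frac{3x_ix_j-\delta_{ij}|x|^2}{4\pi|x|^5}.
\]
As $K_{ij}$ is not integrable at infinity, the formula has to be modified when $u$
does not decay. Choose $\Theta\in C_c^\infty(B_4(0))$ equal to $1$ on $B_2(0)$. For a
ball $B=B_R(x_0)$ and $x\in B$, put $\theta_B(y)=\Theta((x_0-y)/R)$ and
\[
p^B_\far(x,t)=\int\big(K_{ij}(x-y)-K_{ij}(x_0-y)\big)(1-\theta_B(y))\,(u_iu_j)(y,t)\,dy .
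\]
The following notions are those of \cite[Definitions 1.2 and 1.3]{BT}.

\begin{definition}\label{def.LPE}
A pressure $p\in\cD'(Q)$ has the {\bf distributional local pressure expansion (DLPE)}
if to each ball $B$ there corresponds $c_B\in L^1(0,T)$ with
\begin{equation}\label{DLPE}
\langle p-c_B,\psi\rangle=\iint\theta_B\,u_iu_j\,R_iR_j\psi+\iint p^B_\far\,\psi
\qquad\text{for all }\psi\in C_c^\infty(B\times(0,T)).
\end{equation}
When $u\in L^q_\loc(Q)$, $q>2$, it has the {\bf local pressure expansion (LPE)} if to
each ball $B$ there corresponds $c_B\in L^1(0,T)$ with
\begin{equation}\label{LPE}
p=R_iR_j(\theta_B\,u_iu_j)+p^B_\far+c_B(t)
\end{equation}
in $L^{q/2}(B\times(0,T))$. A {\bf local energy solution} is a local Leray solution
whose pressure has the LPE.
\end{definition}

These expansions are not automatic: the parasitic solution $u=a(t)$,
$p=-a'(t)\cdot x$ violates them unless $a$ is constant. They hold for local Leray
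solutions with some spatial decay \cite{JS,KMT}. Bradshaw and Tsai \cite{BT} found the
exact condition, which is that $u$ be {\bf mild}, that is,
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\PP\nb\cdot(u\otimes u)(s)\,ds
\qquad\text{a.e.\ in }Q.
\end{equation}
Here $(\PP\phi)_j=\phi_j+R_jR_k\phi_k$, and the integral is the usual convolution with
the gradient of the Oseen tensor, see \eqref{W}. For $e^{t\Delta}u_0$ to have a
meaning, we understand either that $u_0$ is tempered or that its convolution with the
heat kernel converges absolutely in $Q$. In both cases $e^{t\Delta}u_0$ is a
divergence free solution of the heat equation which tends to $u_0$ in $\cD'(\R^3)$ as
$t\to0^+$.

Our purpose is to prove their result as directly as possible. Write $\wt x=1+|x|$ and
\[
X=L^1\big(Q;\,\wt x^{-4}dx\,dt\big).
\]
Summing over unit cubes shows that $L^1_\uloc(0,T)\subset X$.

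\begin{theorem}\label{thm.A}
Let $u_0\in L^1_\loc$ be divergence free, and suppose $e^{t\Delta}u_0\in X$ and
$|u|^2\in X$. If $u$ is mild, then there is $\bar p\in\cD'(Q)$ with the DLPE such
that $(u,\bar p)$ solves \eqref{NS}.
\end{theorem}

\begin{theorem}\label{thm.B}
Let $u_0\in L^1_\loc$ be divergence free, and suppose $e^{t\Delta}u_0\in X$ and
$|u|^2\in X$. If $(u,p)$ solves \eqref{NS}, $p$ has the DLPE, and $u(t)\to u_0$ in
$\cD'(\R^3)$ as $t\to0^+$, then $u$ is mild.
\end{theorem}

When $u$ has more local integrability, the pressure is a function. Its size depends on
\[
M(t)=\int|u(y,t)|^2\wt y^{-4}\,dy ,
\]
which belongs to $L^1(0,T)$ whenever $|u|^2\in X$.

\begin{theorem}\label{thm.C}
{\rm(a)} In Theorem \ref{thm.A}, suppose also that $u\in L^q(B\times(0,T'))$ for all
balls $B$, where $2<q<\infty$ and $0<T'\le T$. Then $\bar p$ is integrable on each
$B\times(0,T')$ and satisfies \eqref{LPE} a.e.\ there. If moreover
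$M\in L^{q/2}(0,T')$, then $\bar p$ and all terms of \eqref{LPE} belong to
$L^{q/2}(B\times(0,T'))$. This is the case if $u\in L^q_\uloc(0,T')$ or
$u\in L^\infty(0,T';L^2_\uloc)$.

{\rm(b)} For a local Leray solution, being mild is equivalent to being a local energy
solution.
\end{theorem}

The hypothesis on $M$ cannot be omitted.

\begin{theorem}\label{thm.D}
For each $2<q<\infty$ there are $T>0$, a smooth divergence free $u_0$, and a mild
solution $u$ such that $u,\,e^{t\Delta}u_0\in L^2(0,T;L^\infty)$ and
$u\in L^q(B\times(0,T))$ for all balls $B$, but no pressure associated with $u$ lies
in $L^{q/2}(B_1(0)\times(0,\delta))$ for any $0<\delta\le T$.
\end{theorem}

\medskip
\noindent{\bf Comments on Theorems \ref{thm.A}--\ref{thm.D}}
\begin{enumerate}
\item Theorems \ref{thm.A} and \ref{thm.B} contain the two implications of
\cite[Theorems 1.4 and 1.5]{BT}. Those assume $e^{t\Delta}u_0\in L^1_\uloc(0,T)$ and
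$u\in L^2_\uloc(0,T)$, and the second assumes $u(t)\to u_0$ in $L^2_\loc$. Their
assertions about local Leray solutions are Theorem \ref{thm.C}(b).

\item The one remaining assertion is the first bullet of \cite[Theorem 1.4]{BT}. It
claims that $\bar p\in L^{q/2}_\loc(\R^3\times[0,T))$, together with the LPE, as soon
as $u\in L^q_\loc(\R^3\times[0,T))$. We do not prove it in that form, since Theorem
\ref{thm.D} shows that it is false. The argument in \cite[Section 6]{BT} bounds the
far field in $L^{q/2}$ using $\|u\|_{L^2_\uloc(0,T)}$, which controls it only in $L^1$
in time. Theorem \ref{thm.C}(a) is the corrected statement. It gives the claim if
$L^2_\uloc(0,T)$ is read as $L^\infty(0,T;L^2_\uloc)$, as it is in \cite{BK}.

\item The proof in \cite{BT} first identifies the $BMO$ solution of a Poisson equation
with a principal value integral. It then glues local pressures recursively, mollifies
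$u\otimes u$, applies a result for the Stokes system with bounded forcing, passes to
the limit in velocity and pressure, and finishes with uniqueness for the heat equation.
The later paper \cite{BK} relies on the same construction. None of these steps occurs
here. Theorems \ref{thm.A} and \ref{thm.B} use only pointwise kernel bounds, Fubini's
theorem and cut-offs; even the $L^r$ boundedness of $R_iR_j$ is not needed for them.

\item The closest other results treat $\PP\nb\cdot(u\otimes u)$ as a distribution to
be constructed first. In \cite[Ch.~11]{LR} this is done by Littlewood-Paley theory,
and the projected equation is shown to be equivalent to \eqref{mild}; see also
\cite{FLT,Dubois}. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} give a global
formula for the pressure when $|u|^2\in X$, and characterize its gradient by a
Liouville argument. In \cite{LR25} the projection is built in weighted Sobolev spaces
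of negative order, and the integral formulation is treated for solutions bounded in
time in a weighted $L^r$ space, $r>1$. To reach the theorem of \cite{BT} by these
routes, one must match the resulting pressure with \eqref{DLPE} and also prove an
equivalence theorem. We use none of these results, because we apply $\PP$ only to
Schwartz fields.

\item The ingredients are known, and what we contribute to the equivalence is their
arrangement. Testing against a backward heat flow to obtain the integral equation goes
back to Fabes, Jones and Rivi\`ere \cite{FJR}. Formula \eqref{pB} is the transpose of
Fefferman's renormalized singular integral \cite{Feff}; on test functions of mean zero
it is the dual definition discussed in \cite[Section 2]{BT}. The space $X$ comes from
\cite{FL}. The kernel splitting in Lemma \ref{lem.decay} is of the kind used in
\cite{FL} and in Serfati's pressure identity (see \cite[Appendix C]{ACEK}). The time
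cut-off in Section \ref{sec.B} is standard and also appears in \cite[Section 7]{BT}.
\end{enumerate}

The proof is organized around one functional. From now on,
\[
F=u\otimes u,\qquad v=u-e^{t\Delta}u_0 .
\]
Under the hypotheses of Theorem \ref{thm.A} or \ref{thm.B} both lie in $X$, since
$|u|\le1+|u|^2$. For a smooth vector field $\phi$ decaying rapidly in $x$, let
\begin{equation}\label{Lambda}
\Lambda(\phi)=\iint v\cdot(\pd_t+\Delta)\phi+F:\nb\PP\phi .
\end{equation}
Section \ref{sec.pressure} shows that the momentum equation with a DLPE pressure means
$\Lambda=0$ on $C_c^\infty(Q)$. Section \ref{sec.mild} shows that \eqref{mild} means
$\Lambda=0$ on backward heat potentials of test fields. Comparing the two spaces gives
Theorem \ref{thm.A} in Section \ref{sec.A} and Theorem \ref{thm.B} in Section
\ref{sec.B}. Theorems \ref{thm.C} and \ref{thm.D} are proved afterwards, in Section
\ref{sec.int}.

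As for notation, repeated indices are summed, $\iint$ is the integral over $Q$,
$(\nb\cdot F)_j=\pd_iF_{ij}$, and $F:\nb\phi=F_{ij}\pd_i\phi_j$. The operators $R_j$
and $\PP$ act in $x$ only. Spaces of scalars, vectors and matrices share the same
symbols.

\section{The pressure as a single distribution}\label{sec.pressure}

Once the far-field kernel is moved onto the test function, the right side of
\eqref{DLPE} makes sense with no restriction on the support of $\psi$. Thus one ball
already determines a pressure on all of $Q$.

\begin{lemma}\label{lem.pressure}
Let $|u|^2\in X$. Then some $\bar p\in\cD'(Q)$ has the DLPE, with
\begin{equation}\label{farbound}
|p^B_\far(x,t)|+|c_B(t)|\le C_B\,M(t)\qquad(x\in B).
\end{equation}
Moreover, every $p$ with the DLPE satisfies
\begin{equation}\label{gradp}
\langle p,\nb\cdot\phi\rangle=\iint F_{ij}\,R_iR_j(\nb\cdot\phi)
\qquad\text{for all }\phi\in C_c^\infty(Q).
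\end{equation}
\end{lemma}

\begin{proof}
For $B=B_R(x_0)$ let $k^B_{ij}(y)=(1-\theta_B(y))K_{ij}(x_0-y)$, a bounded function.
For any $\psi\in C_c^\infty(Q)$ set
\begin{equation}\label{pB}
\langle p_B,\psi\rangle=\iint F_{ij}(y,t)
\Big[R_iR_j\psi(y,t)-k^B_{ij}(y)\int\psi(x,t)\,dx\Big]\,dy\,dt .
\end{equation}
The mean value theorem gives
\begin{equation}\label{mvt}
|K_{ij}(x-y)-K_{ij}(x'-y)|\le CL|y|^{-4}\qquad\text{if }|x|,|x'|\le L,\ |y|\ge2L .
\end{equation}
Take $L$ so that $B_L(0)$ contains $B_{4R}(x_0)$ and the spatial support of $\psi$.
For $|y|\le2L$ the bracket in \eqref{pB} is bounded by $C_{B,L}\|\psi\|_{C^2}$, because
$R_iR_j\psi=\Gamma*\pd_i\pd_j\psi$. For $|y|>2L$ it equals
$\int(K_{ij}(x-y)-K_{ij}(x_0-y))\psi(x,t)\,dx$. By \eqref{mvt} it is therefore bounded
everywhere by $C_{B,L}\|\psi\|_{C^2}\wt y^{-4}$, and $p_B\in\cD'(Q)$.

If $\psi$ is supported in $B\times(0,T)$, then $1-\theta_B$ vanishes near its support,
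and the bracket is
\[
\theta_B(y)R_iR_j\psi(y,t)
+(1-\theta_B(y))\int\big(K_{ij}(x-y)-K_{ij}(x_0-y)\big)\psi(x,t)\,dx .
\]
By \eqref{mvt}, the kernel defining $p^B_\far$ is bounded by $C_B\wt y^{-4}$ for
$x\in B$. So $|p_\far^B|\le C_BM$, and Fubini's theorem shows that
$\langle p_B,\psi\rangle$ is the right side of \eqref{DLPE}.

Let $\bar p=p_{B_1(0)}$. By \eqref{pB}, $\bar p-p_B$ is the function of time
\[
c_B(t)=\int F_{ij}(y,t)\big(k^B_{ij}(y)-k^{B_1(0)}_{ij}(y)\big)\,dy,
\]
and $|c_B|\le C_BM$ by \eqref{mvt} again. Hence $\bar p$ has the DLPE.

Finally, let $p$ have the DLPE, and let $B$ contain the spatial support of $\phi$.
Since $\nb\cdot\phi$ has mean zero in $x$ at each time, both $c_B$ and $k^B_{ij}$ drop
out of $\langle p,\nb\cdot\phi\rangle=\langle p_B+c_B,\nb\cdot\phi\rangle$. This leaves
\eqref{gradp}.
\end{proof}

Observe that $\pd_i\phi_j+R_iR_j(\nb\cdot\phi)=\pd_i(\PP\phi)_j$, and that
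$(\pd_t-\Delta)u=(\pd_t-\Delta)v$. Consequently, for every $p$ with the DLPE,
\eqref{gradp} gives
\begin{equation}\label{I}
\big\langle\pd_tu-\Delta u+\nb\cdot F+\nb p,\ \phi\big\rangle=-\Lambda(\phi)
\qquad\text{for all }\phi\in C_c^\infty(Q).
\end{equation}

\section{The mild formulation by duality}\label{sec.mild}

We begin with a decay estimate, which controls both $\Lambda$ and the Oseen tensor.

\begin{lemma}\label{lem.decay}
For every Schwartz vector field $\phi$ on $\R^3$,
\[
|\nb\PP\phi(x)|\le C\,N(\phi)\,\wt x^{-4},\qquad\text{where}\quad
N(\phi)=\max_{|\beta|\le3}\,\sup_y\,\wt y^8|\pd^\beta\phi(y)| .
\]
\end{lemma}

\begin{proof}
Only the term $\pd_iR_jR_k\phi_k$ needs an argument. Integrating by parts,
\[
\pd_iR_jR_k\phi_k=(\Theta\Gamma)*\pd_i\pd_j\pd_k\phi_k
+\big(\pd_i\pd_j\pd_k[(1-\Theta)\Gamma]\big)*\phi_k .
\]
The first kernel is integrable and compactly supported, and the second is bounded by
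$C\wt{\cdot}^{-4}$. Multiply by $\wt x^4\le\wt{x-y}^4\wt y^4$ under each convolution
integral. The first term is then at most $CN(\phi)\|\Theta\Gamma\|_{L^1}$, and the
second is at most $CN(\phi)\int\wt y^{-4}dy$.
\end{proof}

It follows at once that
\begin{equation}\label{cont}
|\Lambda(\phi)|\le C\big(\|v\|_X+\|F\|_X\big)
\sup_{0<t<T}\big(N(\phi(t))+N(\pd_t\phi(t))\big).
\end{equation}
Let $G_t$ be the heat kernel. The Oseen tensor
$S_{kj}(\cdot,t)=(\delta_{kj}+R_kR_j)G_t$ is the kernel of $\PP e^{t\Delta}$. It is
symmetric, even in $x$, and satisfies $S(x,t)=t^{-3/2}S(x/\sqrt t,1)$. Lemma
\ref{lem.decay} with $\phi=G_1e_j$ thus yields the classical bound
\begin{equation}\label{oseen}
|\nb S(x,t)|\le C(|x|+\sqrt t)^{-4}.
\end{equation}
The integral in \eqref{mild} is by definition the field $W=W[F]$ with components
\begin{equation}\label{W}
W_k(x,t)=\int_0^t\!\!\int\pd_iS_{kj}(x-y,t-s)\,F_{ij}(y,s)\,dy\,ds ,
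\end{equation}
so $u$ is mild exactly when $v+W=0$.

To a vector field $g\in C_c^\infty(Q)$, extended by zero, we associate the backward
heat potential
\[
\phi_g(s)=\int_s^Te^{(t-s)\Delta}g(t)\,dt=\int_0^Te^{\tau\Delta}g(s+\tau)\,d\tau .
\]
It is smooth on $\R^3\times[0,T]$, vanishes for $s$ near $T$, and solves
$(\pd_s+\Delta)\phi_g=-g$. Together with all its derivatives it decays rapidly in $x$,
uniformly in $s$.

\begin{lemma}\label{lem.mild}
Let $F\in X$. Then \eqref{W} converges absolutely a.e., $W\in L^1(B\times(0,T))$ for
all balls $B$, and
\begin{equation}\label{dual}
\iint W\cdot g=-\iint F:\nb\PP\phi_g\qquad\text{for all }g\in C_c^\infty(Q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{oseen}, $\int_0^T|\nb S(z,t)|\,dt\le C\min\{|z|^{-2},T|z|^{-4}\}$. Hence
\[
\int_B\int_0^T|\nb S(x-y,t)|\,dt\,dx\le C_{B,T}\,\wt y^{-4}.
\]
As $F\in X$, Tonelli's theorem gives the first two claims, and we may change the order
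of integration in $\iint W\cdot g$. Since $\nb S$ is odd in $x$, the resulting
coefficient of $F_{ij}(y,s)$ is
\begin{align*}
\int_s^T\!\!\int\pd_iS_{kj}(x-y,t-s)\,g_k(x,t)\,dx\,dt
&=-\int_s^T\pd_i\big(\PP e^{(t-s)\Delta}g(t)\big)_j(y)\,dt\\
&=-\pd_i(\PP\phi_g)_j(y,s).
\end{align*}
In the last step $\nb\PP$ commutes with the time integral by Lemma \ref{lem.decay}.
\end{proof}

Inserting \eqref{dual} and $(\pd_t+\Delta)\phi_g=-g$ into \eqref{Lambda}, we obtain the
counterpart of \eqref{I}:
\begin{equation}\label{II}
\iint(v+W)\cdot g=-\Lambda(\phi_g)\qquad\text{for all }g\in C_c^\infty(Q).
\end{equation}

\section{Mild solutions have a DLPE pressure}\label{sec.A}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Take $\bar p$ from Lemma \ref{lem.pressure}. Given $\phi\in C_c^\infty(Q)$, let
$g=-(\pd_t+\Delta)\phi$. Integrating
$\frac d{dt}e^{(t-s)\Delta}\phi(t)=-e^{(t-s)\Delta}g(t)$ over $(s,T)$ shows that
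$\phi=\phi_g$. Since $v+W=0$, \eqref{II} gives $\Lambda(\phi)=0$. By \eqref{I}, the
pair $(u,\bar p)$ solves the first equation in \eqref{NS}.

If $g=\nb\psi$ with $\psi\in C_c^\infty(Q)$, then $\phi_g(s)$ is the gradient of a
Schwartz function, so $\PP\phi_g=0$. By \eqref{dual}, $\nb\cdot W=0$. Therefore
$u=e^{t\Delta}u_0-W$ is divergence free.
\end{proof}

\section{Solutions with a DLPE pressure are mild}\label{sec.B}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By \eqref{I}, $\Lambda$ vanishes on $C_c^\infty(Q)$. We first extend this to
$\phi\in C_c^\infty(B\times[0,T))$, where $B$ is any ball. Let
$\sigma_\e(t)=\sigma(t/\e)$, where $\sigma$ is smooth, $\sigma=0$ on $(-\infty,1/2]$
and $\sigma=1$ on $[1,\infty)$. Then
\[
0=\Lambda(\sigma_\e\phi)
=\iint\sigma_\e\big[v\cdot(\pd_t+\Delta)\phi+F:\nb\PP\phi\big]
+\iint\sigma_\e'\,v\cdot\phi .
\]
As $\e\to0$, the first integral tends to $\Lambda(\phi)$ by dominated convergence.
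Since $|\sigma_\e'|\le C/\e$ and $|\phi(x,t)-\phi(x,0)|\le Ct$, the second is bounded by
\[
C\sup_{0<t<\e}\Big|\int v(x,t)\cdot\phi(x,0)\,dx\Big|+C\int_0^\e\!\!\int_B|v|\,dx\,dt .
\]
This tends to zero, because $v(t)\to0$ in $\cD'(\R^3)$ and $v\in X$. So
$\Lambda(\phi)=0$.

Now let $g\in C_c^\infty(Q)$. We have just shown that
$\Lambda(\Theta(\cdot/n)\phi_g)=0$ for every $n$. By \eqref{cont} and the rapid decay
of $\phi_g$ and its derivatives, letting $n\to\infty$ gives $\Lambda(\phi_g)=0$. As $g$
is arbitrary, \eqref{II} implies $v+W=0$ a.e., which is \eqref{mild}.
\end{proof}

\section{Integrability of the pressure}\label{sec.int}

The proof of the equivalence is complete. It remains to decide when the pressure is a
function, and in which space it lies.

\subsection{The LPE and local energy solutions}

Here we use the Calder\'on-Zygmund theorem \cite[Chs.~II and III]{Stein}: for
$1<r<\infty$, the operator $R_iR_j$ is bounded on $L^r(\R^3)$ and is given a.e.\ by
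$R_iR_jf=-\frac13\delta_{ij}f+\mathrm{p.v.}\,K_{ij}*f$. By Plancherel's theorem and
density,
\begin{equation}\label{sym}
\int f\,R_iR_j\psi\,dx=\int(R_iR_jf)\,\psi\,dx\qquad(f\in L^r,\ \psi\in C_c^\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.C}]
(a) We have $\theta_BF\in L^{q/2}(\R^3\times(0,T'))$, so $R_iR_j(\theta_BF_{ij})$ lies
in the same space. By \eqref{sym}, the identities \eqref{DLPE} and \eqref{LPE} say the
same thing on $B\times(0,T')$. The other two terms on the right of \eqref{LPE} are
bounded by $C_BM(t)$, according to \eqref{farbound}. They are therefore integrable,
and they lie in $L^{q/2}$ if $M$ does. Lastly, $M$ is bounded if
$u\in L^\infty(0,T';L^2_\uloc)$, and H\"older's inequality gives
$M^{q/2}\le C\int|u|^q\wt y^{-4}dy\in L^1(0,T')$ if $u\in L^q_\uloc(0,T')$.

(b) Let $(u,p)$ be a local Leray solution. Then $u$ and $e^{t\Delta}u_0$ belong to
$L^\infty(0,T;L^2_\uloc)$, and $u\in L^3_\uloc(0,T)$ by the Sobolev inequality and
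interpolation. If $p$ has the LPE, then it has the DLPE by \eqref{sym}, and $u$ is mild
by Theorem \ref{thm.B}. Conversely, let $u$ be mild. By (a) with $q=3$ and $T'=T$, the
pressure $\bar p$ has the LPE and lies in each $L^{3/2}(B\times(0,T))$. Both $p$ and
$\bar p$ satisfy \eqref{NS} with the same velocity, so $\nb(p-\bar p)=0$. Thus
$p-\bar p$ is a function of time in $L^{3/2}(0,T)$. Absorbing it into $c_B$ shows that
$p$ itself has the LPE.
\end{proof}

\subsection{A mild solution whose pressure is not in
\texorpdfstring{$L^{q/2}$}{L(q/2)}}

We place large, rapidly oscillating wave packets far from the origin. Viscosity removes
each of them quickly, but until then it produces a large pressure near the origin.

\begin{proof}[Proof of Theorem \ref{thm.D}]
Since $q>2$, we can fix $\al\in(1/q,1/2)$ so close to $1/q$ that
\begin{equation}\label{alpha}
3\al-\tfrac12<\tfrac2q,\qquad\text{and hence}\qquad 2\al-\tfrac12<\tfrac1q .
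\end{equation}
Write $x=(x',z)\in\R^2\times\R$, and let $0\le t\le1$.

\medskip
\emph{1. The data.} For $n\ge1$, the function
\[
f_n(z,t)=\frac1{\sqrt{1+t}}\exp\Big(-\frac{(z-n^2)^2/4+4^nt}{1+t}\Big)
\cos\frac{2^n(z-n^2)}{1+t}
\]
is the one-dimensional heat flow of $f_n(\cdot,0)$, and
$|f_n|\le e^{-(z-n^2)^2/8}e^{-4^nt/2}$. The series $f=\sum_n4^{\al n}f_n$ converges
locally uniformly with all its derivatives. Using the two exponential factors in turn,
and $4^{\al n}\le e^{n^2}\le e^{|z|}e^{|z-n^2|}$ with the first, we find
\begin{equation}\label{fbound}
\sum_n4^{\al n}|f_n(z,t)|\le C\min\{e^{|z|},\,t^{-\al}\}.
\end{equation}
Define
\[
b(x',t)=(-\pd_2,\pd_1)\,\frac{e^{-|x'|^2/(4+4t)}}{1+t},\qquad
h(x,t)=\big(f(z,t)\,b(x',t),\,0\big),\qquad u_0=h(\cdot,0).
\]
Then $u_0$ is smooth and divergence free. By \eqref{fbound}, $h=e^{t\Delta}u_0$ as an
absolutely convergent integral, $|h|\le Ct^{-\al}$, and $h$ is bounded on
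$B\times[0,1]$ for every ball $B$. The field $u_0=h(1)-\Delta\int_0^1h\,dt$ is also
tempered, so both meanings of $e^{t\Delta}u_0$ are available.

\medskip
\emph{2. The solution.} Let $\|w\|_*=\sup_{0<t<T}t^\al\|w(t)\|_\infty$. From
\eqref{oseen} we get $\|\nb S(t)\|_{L^1}\le Ct^{-1/2}$. As $2\al<1$, it follows that
\[
\|W[w\otimes\tilde w](t)\|_\infty\le Ct^{1/2-2\al}\|w\|_*\|\tilde w\|_* ,
\qquad
\|W[w\otimes\tilde w]\|_*\le CT^{1/2-\al}\|w\|_*\|\tilde w\|_* .
\]
For small $T\le1$, the contraction principle gives a solution of $u=h-W[u\otimes u]$
with $\|u\|_*\le2\|h\|_*$. It is mild, $u$ and $h$ belong to $L^2(0,T;L^\infty)$, and by
\eqref{alpha},
\begin{equation}\label{error}
\begin{split}
|u-h|&\le Ct^{1/2-2\al}\in L^q(0,T),\\
|u\otimes u-h\otimes h|&\le Ct^{1/2-3\al}\in L^{q/2}(0,T).
\end{split}
\end{equation}
In particular, $u\in L^q(B\times(0,T))$ for every ball $B$.

\medskip
\emph{3. The pressure.} Suppose that $(u,p)$ solves \eqref{NS} with
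$p\in L^{q/2}(B_1(0)\times(0,\delta))$. By Theorem \ref{thm.A}, $\nb p=\nb\bar p$, so $p$
satisfies \eqref{gradp}. Let $\rho\in C_c^\infty(B_1(0))$ be radial with integral $1$,
and put $\psi=-\pd_3^2\rho$. As $\psi$ is a divergence, \eqref{gradp} gives
$\int p\,\psi\,dx=\int u_iu_jR_iR_j\psi\,dx$ for a.e.\ $t<\delta$. By the mean value
property, $\Gamma*\rho=\Gamma$ outside $B_1(0)$, so the smooth function $R_iR_j\psi$
equals $-\pd_3^2K_{ij}$ there. It is thus bounded and integrable, and \eqref{error}
implies
\begin{equation}\label{J}
J(t):=\int h_ih_jR_iR_j\psi\,dx=\int_\R m(z,t)f(z,t)^2\,dz\ \in L^{q/2}(0,\delta),
\end{equation}
where $m(z,t)=\sum_{i,j\le2}\int b_ib_j(x',t)\,R_iR_j\psi(x',z)\,dx'$ is bounded.

For $i,j\le2$ we have $K_{ij}(0,0,z)=-\delta_{ij}/(4\pi|z|^3)$. Also, $\nb\pd_3^2K_{ij}$
is bounded on the planes $z=\pm1$. By homogeneity, for $|z|\ge1$,
\[
|z|^5R_iR_j\psi(x',z)=-\pd_3^2K_{ij}\Big(\frac{x'}{|z|},\frac z{|z|}\Big)
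=\frac3\pi\,\delta_{ij}+O\Big(\frac{|x'|}{|z|}\Big).
\]
Hence $|z|^5m(z,t)=\frac3\pi\|b(t)\|_{L^2(\R^2)}^2+O(1/|z|)$ uniformly in $t$, and
$m\ge c|z|^{-5}$ for large $|z|$, with $c>0$. Since $f$ is locally bounded, we conclude
that for large $n$
\[
J(t)\ge c\,n^{-10}\|f(t)\|_{L^2(I_n)}^2-C,\qquad I_n=(n^2-1,n^2+1).
\]

If $z\in I_n$ and $k\ne n$, then $|z-k^2|\ge k$. So on $I_n$,
\[
|f-4^{\al n}f_n|\le\sum_k2^ke^{-k^2/8}\le C .
\]
For $0<t<4^{-n}$ we have $\|f_n(t)\|_{L^2(I_n)}\ge c$, because
$\int_{-1}^1\cos^2(\mu z)\,dz\ge1/2$ when $\mu\ge1$. Therefore
$J\ge c\,n^{-10}4^{2\al n}$ on $(0,4^{-n})$ for large $n$, and
\[
\|J\|_{L^{q/2}(0,\delta)}\ge c\,n^{-10}\,4^{2n(\al-1/q)}\to\infty
\qquad\text{as }n\to\infty .
\]
This contradicts \eqref{J}.
\end{proof}

\end{document}
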